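# Counting gaps: a short proof of Kurzweil's theorem along the primes and other sifted sets

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hauke extended Kurzweil's theorem on twisted Diophantine approximation to the primes and to a general class of sifted sets. We give a short proof of his theorem under weaker hypotheses. We count the complementary intervals of the exceptional set. This reduces the theorem to one bound for close pairs, which follows from Brun's sieve and Pick's formula. A refinement determines exactly which rotations satisfy Kurzweil's theorem along the primes. They form a strictly larger set than the badly approximable numbers, which settles a question left open by Hauke.

## 1. Introduction

Let $\lambda$ be Lebesgue measure on $\mathbb T=\mathbb R/\mathbb Z$, and let $\|\cdot\|$ be the distance to the nearest integer. Let $\mathcal A=\{a_1<a_2<\cdots\}\subseteq\mathbb N$ be infinite, and put $A(N)=|\mathcal A\cap[1,N]|$. Let $\mathcal M_{\mathcal A}$ be the set of non-increasing $\psi:\mathbb N\to[0,\infty)$ with $\sum_{n\in\mathcal A}\psi(n)=\infty$. Define
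$$T(\psi,\alpha)=\{\gamma\in\mathbb T:\ \|n\alpha+\gamma\|\le\psi(n)\text{ for infinitely many }n\in\mathcal A\},$$
$$\mathcal K_{\mathcal A}=\{\alpha\in\mathbb T:\ \lambda(T(\psi,\alpha))=1\text{ for every }\psi\in\mathcal M_{\mathcal A}\}.$$
For a set $\mathcal P$ of primes, put
$$f(x)=\prod_{p\in\mathcal P,\ p\le x}\Big(1+\frac1p\Big),\qquad s(h)=\prod_{p\in\mathcal P,\ p\mid h}\Big(1+\frac1p\Big),$$
$$\mathrm{BAD}=\{\alpha:\liminf_{q\to\infty} q\|q\alpha\|>0\},\qquad \mathrm{BAD}_{\mathcal P}=\{\alpha:\liminf_{q\to\infty} q\|q\alpha\|f(q)>0\}.$$

### Known results

Kurzweil [Ku] proved that $\mathcal K_{\mathbb N}=\mathrm{BAD}$. For unrestricted $n$, criteria for an individual $\psi$ were found by Fuchs and Kim [FK] and, for matrices and regular $\psi$, by Kim and Neckrasov [KN]. Hauke and Kowalski [HK] treated the primes with $\psi(n)=c/n$. The best known result for sifted sets is the main theorem of [H].

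**Theorem 1 (Hauke).** *Suppose that there are a set of primes $\mathcal P$ and $\varepsilon,\delta,\rho>0$ with the following properties.*

**(I)** *For all large $k$, no $n\in\mathcal A$ with $n\ge2^k$ is divisible by a prime $p\in\mathcal P$ with $p\le 2^{\rho k}$.*

**(II)** *For large $x$,*
$$\frac1{(\log x)^{\delta}}\gg \frac{|\mathcal A\cap[x,2x)|}{x}\asymp\prod_{p\in\mathcal P,\ p\le x}\Big(1-\frac1p\Big).$$

**(III)** *For every $\alpha\in\mathrm{BAD}$, uniformly in $0\le a<b\le1$,*
$$\#\{n\in\mathcal A:\ n\le x,\ \{n\alpha\}\in[a,b]\}=(b-a)A(x)+O_\alpha(x^{1-\varepsilon}).$$

*Then $\mathrm{BAD}\subseteq\mathcal K_{\mathcal A}\subseteq\mathrm{BAD}_{\mathcal P}$. In particular, $\mathcal K_{\mathcal A}$ has Lebesgue measure $0$ and Hausdorff dimension $1$.*

I know of no proof other than the one in [H]. For the first inclusion, that proof:

- normalises $\psi$ in three steps;
- embeds Bohr sets in rank-two progressions using continued fractions;
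- estimates the overlaps between every two dyadic scales, in four cases, using the power saving in (III) for distant scales;
- reaches full measure through the Chung–Erdős inequality and a density lemma from [BDV].

### What is new

Sections 2–4 give a complete proof of Theorem 1 with none of these steps. The power saving in (III) is replaced by plain uniform distribution (u.d.) modulo one. We work with the following hypotheses.

**(A)** There is $\theta\in(0,1]$ such that, for all large $N$, no $n\in\mathcal A$ with $n>\sqrt N$ is divisible by a prime $p\in\mathcal P$ with $p\le N^\theta$.

**(B)** $A(N)\gg N/f(N)$ for large $N$.

**Theorem 2.** *Assume (A) and (B). Then $\mathcal K_{\mathcal A}\subseteq\mathrm{BAD}_{\mathcal P}$. If also $f(N)\gg(\log\log N)^2$ or $\mathcal P=\emptyset$, then $\mathcal K_{\mathcal A}$ contains every $\alpha\in\mathrm{BAD}$ for which $(a_n\alpha)$ is u.d.*

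Theorem 2 implies Theorem 1. Its case $\mathcal P=\emptyset$ also gives Hauke's second theorem [H, Theorem 6]: if $\mathcal A$ has positive lower density and $(a_n\alpha)$ is u.d. for all $\alpha\in\mathrm{BAD}$, then $\mathcal K_{\mathcal A}=\mathrm{BAD}$.

Section 5 is not needed for these results. It sharpens the argument to an exact criterion, with no growth condition on $f$.

**Theorem 3.** *Assume (A) and (B). Every $\alpha\in\mathcal K_{\mathcal A}$ satisfies*
$$\liminf_{q\to\infty}\ q\|q\alpha\|\,\frac{f(q)}{s(q)^2}>0.\tag{D}$$
*Conversely, if (D) holds and $(a_n\alpha)$ is u.d., then $\alpha\in\mathcal K_{\mathcal A}$.*

**Corollary 4.** *For the set $\mathbb P$ of all primes,*
$$\mathcal K_{\mathbb P}=\Big\{\alpha:\ \liminf_{q\to\infty}\ q\|q\alpha\|\Big(\frac{\varphi(q)}q\Big)^2\log q>0\Big\}\supsetneq\mathrm{BAD}.$$

Hauke expected that $\mathcal K_{\mathbb P}\ne\mathrm{BAD}$ and left this open [H, §1.1].

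### Credit and tools

Sieving pairs with a fixed difference, and then averaging the difference over a Bohr set, is an idea from [HK] and [H]. Counting a Bohr set by lattice points in the plane is standard; see for example [M, §2]. Lemma 8 uses Kurzweil's construction, in a form close to that of Boshernitzan and Chaika [BC, Theorem 2]. A criterion closely related to Lemma 5 appears in [BC, §2], where it rests on a multi-scale covering argument and Lebesgue's density theorem. The direct proof by counting gaps is our main simplification.

The two inclusions use the following textbook facts.

* **Mertens' estimates.** For $x\ge2$ we have $\prod_{p\le x}(1+1/p)\asymp\log x$ and $\sum_{p\le x}(\log p)/p\ll\log x$. Hence, for fixed $\eta>0$,
$$f(N)\ll\log N,\qquad f(N)\ll_\eta f(N^\eta).\tag{1}$$
* **Brun's upper bound sieve** [HR, Theorem 2.2]. For each odd prime $p\le N$, forbid $\nu(p)\in\{0,1,2\}$ residue classes modulo $p$. The number of $n\le N$ in no forbidden class is $\ll N\prod_{2<p\le N}(1-\nu(p)/p)$, with an absolute constant.
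* **Pick's formula**, in the following form. If $k$ points of a planar lattice of covolume $d$ are not all collinear, their convex hull has area at least $d(k-2)/2$.

Implied constants may depend on $\mathcal A$, $\mathcal P$ and $\alpha$.

## 2. The gap lemma

**Lemma 5.** *Let $(x_n)$ be u.d. in $\mathbb T$, and suppose that for some $C$ and all large $M$,*
$$R(M):=\#\{(m,n):\ m,n\le M,\ \|x_m-x_n\|\le 1/M\}\le CM.$$
*Let $r_1\ge r_2\ge\dots>0$ with $\sum r_n=\infty$. Then almost every $\gamma$ satisfies $\|x_n-\gamma\|<r_n$ for infinitely many $n$.*

*Proof.* Suppose not. Then for some $n_0$ the closed set
$$F=\{\gamma:\ \|x_n-\gamma\|\ge r_n\text{ for all }n>n_0\}$$
has measure $\sigma>0$. Its complement is a disjoint union of open arcs $G_1,G_2,\dots$, the *gaps*. Order them so that their lengths satisfy $\ell_1\ge\ell_2\ge\cdots$, adding empty gaps if there are only finitely many. Put $\eta=\sigma^2/(8C)$. Since $\sum\ell_j\le1$, we can fix $J$ with $\sum_{j>J}\ell_j\le\eta$.

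Let $M$ be large, and let $K$ be the number of gaps of length at least $r_M$. For $n_0<n\le M$, the point $x_n$ is at distance at least $r_M$ from $F$. It therefore lies in one of $G_1,\dots,G_K$.

The complement of $G_1\cup\dots\cup G_J$ is a finite union of arcs, of total measure at least $\sigma$. By uniform distribution it contains $x_n$ for at least $\sigma M/2$ indices $n\in(n_0,M]$. All these points lie in the gaps $G_j$ with $J<j\le K$.

Cut each of these gaps into $\lceil M\ell_j\rceil$ arcs of length at most $1/M$. This gives at most $K+\eta M$ arcs. Any two points in the same arc form a pair counted by $R(M)$, so Cauchy–Schwarz gives
$$(\sigma M/2)^2\le (K+\eta M)\,R(M)\le(K+\eta M)\,CM.$$
Thus $K\ge\eta M$, which means that
$$r_M\le\ell_{\lceil\eta M\rceil}\qquad\text{for all large }M.$$
Each $j$ equals $\lceil\eta M\rceil$ for at most $1+1/\eta$ values of $M$. Since $\sum\ell_j\le1$, we obtain $\sum r_M<\infty$, a contradiction. ∎

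## 3. Counting close pairs

Assume (A) and (B). Fix $\kappa\ge1$ such that $A(N)\ge N/(\kappa f(N))$ for large $N$, and put
$$H=\kappa f(N),\qquad B=\{1\le h\le N:\ \|h\alpha\|\le H/N\}.$$
Throughout, $N$ is large. In particular $H/N<1/2$, by (1).

**Lemma 6.** *Suppose that $(a_n\alpha)$ is u.d. and that, for all large $N$,*
$$\sum_{h\in B}s(h)\ll H.\tag{2}$$
*Then $\alpha\in\mathcal K_{\mathcal A}$.*

*Proof.* Let $h\ge1$. Suppose that $n>\sqrt N$ and $n,n+h\in\mathcal A$. By (A), $n$ avoids the classes $0$ and $-h$ modulo each odd $p\in\mathcal P$ with $p\le N^\theta$. This is one class if $p\mid h$ and two otherwise. Since $1-\nu/p\le(1+1/p)^{-\nu}$, Brun's sieve and (1) give
$$\#\{n\le N:\ n,n+h\in\mathcal A\}\ll\sqrt N+\frac{Ns(h)}{f(N^\theta)^2}\ll\frac{Ns(h)}{H^2}.$$

Take $x_n=-a_n\alpha$ and $N=a_M$, so that $M=A(N)\ge N/H$. If $m<n\le M$ and $\|x_m-x_n\|\le1/M$, then $a_n-a_m\in B$. Hence
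$$R(M)\ll M+\frac N{H^2}\sum_{h\in B}s(h)\ll M+\frac NH\le2M.$$
For $\psi\in\mathcal M_{\mathcal A}$, apply Lemma 5 with $r_n=\psi(a_n)$. ∎

**Lemma 7.** *Let $\alpha\in\mathrm{BAD}$. If $f(N)\gg(\log\log N)^2$ or $\mathcal P=\emptyset$, then (2) holds.*

*Proof.* Let $B_d$ be the set of multiples of $d$ in $B$. We first show that, uniformly in $d\ge1$,
$$|B_d|\ll H/d+\sqrt H.\tag{3}$$
We may assume $B_d\neq\emptyset$. For $h\in B$ put $v_h=(h,b)$, where $b$ is the integer nearest to $h\alpha$. The origin and the points $v_h$ with $h\in B_d$ belong to the lattice $d\mathbb Z\times\mathbb Z$. They lie in the parallelogram
$$0\le x\le N,\qquad|x\alpha-y|\le H/N,$$
which has area $2H$. If they are not all collinear, Pick's formula gives $|B_d|\le4H/d+1$.

Otherwise these $v_h$ are positive multiples of one primitive vector $(q,a)\in\mathbb Z^2$. Let $m(q,a)$ be the largest. Then $mq\le N$ and $m|q\alpha-a|\le H/N$, so
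$$m^2\,q\|q\alpha\|\le H.\tag{4}$$
As $\alpha\in\mathrm{BAD}$, this gives $|B_d|\le m\ll\sqrt H$. So (3) holds. Taking $d=1$ gives $|B|\ll H$, which is (2) when $\mathcal P=\emptyset$.

In general, multiplying out $s(h)$ one prime at a time gives
$$s(h)=1+\sum_{p\in\mathcal P,\ p\mid h}\ \frac1p\prod_{p'\in\mathcal P,\ p'\mid h,\ p'<p}\Big(1+\frac1{p'}\Big).\tag{5}$$
The inner product is $O(\log p)$, so $s(h)\ll1+\sum_{p\mid h}(\log p)/p$. For $h\le N$, the primes $p>\log N$ contribute at most $(\log h)/\log N\le1$ to this sum. Therefore, by (3),
$$\sum_{h\in B}s(h)\ll|B|+\sum_{p\le\log N}\frac{\log p}p\Big(\frac Hp+\sqrt H\Big)\ll H+\sqrt H\log\log N\ll H.\qquad∎$$

## 4. The converse, and the proofs of Theorems 1 and 2

Theorems 1 and 2 need the next lemma only with $t=1$, when the hypothesis on residue classes is trivial.

**Lemma 8.** *Assume (B). Let $1\le t(q)\le f(q)$, and suppose that $\mathcal A$ meets $O(q/t(q))$ residue classes modulo $q$. If*
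$$\liminf_{q\to\infty}\ q\|q\alpha\|f(q)/t(q)^2=0,$$
*then $\lambda(T(\psi,\alpha))=0$ for some $\psi\in\mathcal M_{\mathcal A}$.*

*Proof.* Let $E_N$ be the set of $\gamma$ such that $\|n\alpha+\gamma\|\le1/A(N)$ for some $n\in\mathcal A\cap[1,N]$. Given $q$, let $a$ be an integer nearest to $q\alpha$. For $n\le N$, the point $n\alpha$ is within $N\|q\alpha\|/q$ of $na/q$. As $n$ runs over $\mathcal A$, the latter takes $O(q/t(q))$ values modulo one. Hence, for large $N$,
$$\lambda(E_N)\ll\frac q{t(q)}\Big(\frac{N\|q\alpha\|}q+\frac{f(N)}N\Big).$$

Fix $L\ge1$ and take $N=\lceil Lqf(q)/t(q)\rceil$. For large $q$ we have $q\le N\le q^2$, so $f(N)\ll f(q)$ by (1). Thus
$$\lambda(E_N)\ll L\,\frac{q\|q\alpha\|f(q)}{t(q)^2}+\frac1L,$$
with a constant independent of $L$. It follows that $\liminf_N\lambda(E_N)=0$.

Choose $0=N_0<N_1<\cdots$ with $\lambda(E_{N_k})\le2^{-k}$ and $A(N_k)>2A(N_{k-1})$ for $k\geq1$. Put $\psi(n)=1/A(N_k)$ for $N_{k-1}<n\le N_k$. Each block contributes at least $1/2$ to $\sum_{n\in\mathcal A}\psi(n)$, so $\psi\in\mathcal M_{\mathcal A}$. Finally, $T(\psi,\alpha)\subseteq\limsup_kE_{N_k}$, which is null because $\sum_k\lambda(E_{N_k})<\infty$. ∎

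**Proof of Theorem 2.** The first assertion is Lemma 8 with $t=1$. The second follows from Lemmas 6 and 7. ∎

**Proof of Theorem 1.** Applying (I) with $N^{1/3}\le2^k\le\sqrt N$ gives (A) with $\theta=\min(1,\rho/3)$. The product in (II) is $\asymp1/f(x)$, so (II) gives both (B) and $f(N)\gg(\log N)^\delta$. By (B) and (1) we have $A(N)\gg N/\log N$. Hence (III) shows that $(a_n\alpha)$ is u.d. for every $\alpha\in\mathrm{BAD}$. Theorem 2 now gives both inclusions.

By Khintchine's theorem [Kh], almost every $\alpha$ satisfies $\liminf q\|q\alpha\|\log q=0$. So $\mathrm{BAD}_{\mathcal P}$ is null, by (1). By Jarník's theorem [J], $\mathrm{BAD}$ has Hausdorff dimension $1$. This proves the last assertion. ∎

## 5. The exact criterion

### Proof of Theorem 3

**Necessity.** Let $q$ be large and apply (A) with $N=q$. The number of residue classes modulo $q$ that meet $\mathcal A$ is at most
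$$\sqrt q+q\prod_{p\in\mathcal P,\ p\mid q,\ p\le q^\theta}\Big(1-\frac1p\Big)\ll\frac q{s(q)}.$$
Here we used that $q$ has at most $1/\theta$ prime factors above $q^\theta$, and that $s(q)\le f(q)\ll\log q$. Lemma 8 with $t=s$ shows that $\alpha\notin\mathcal K_{\mathcal A}$ if (D) fails.

**Sufficiency.** Assume (D). Then $\alpha$ is irrational, so $s(q)^2\ll q\|q\alpha\|f(q)$ for all $q\ge1$. By Lemma 6 it suffices to prove (2).

Keep the notation of Section 3. Partition $B$ into *rays*, placing $h$ and $h'$ in the same ray when $v_h$ and $v_{h'}$ are proportional. Each ray has the form $\{q,2q,\dots,mq\}$ and satisfies (4).

*Each ray contributes $O(H)$.* We have $s(jq)\le s(j)s(q)$, and
$$\sum_{j\le m}s(j)\le\sum_{j\le m}\sum_{d\mid j}\frac1d\le2m.$$
Hence, by (4),
$$\sum_{j\le m}s(jq)\le2m\,s(q)\ll\big(m^2q\|q\alpha\|f(q)\big)^{1/2}\le H.$$

*Removing four rays.* Let $v_h=(h,b)$ and $v_{h'}=(h',b')$ come from different rays. Their determinant
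$$hb'-h'b=h(b'-h'\alpha)-h'(b-h\alpha)$$
is a nonzero integer of absolute value at most $2H$. This has two consequences.

1. Two rays with $m$ and $m'$ elements satisfy $mm'\le2H$, as one sees by taking their last points. So every ray except a longest one has at most $\sqrt{2H}$ elements.
2. No prime $p>2H$ divides elements of two different rays. So if $h_1,\dots,h_4$ lie in four different rays, then
$$s(h_1)s(h_2)s(h_3)s(h_4)\le f(2H)^4f(N)\ll H(\log 2H)^4\ll H^{4/3}.$$

Remove a longest ray and the three rays on which the maximum of $s$ is largest. (If there are at most three rays, remove them all.) The removed rays contribute $O(H)$ to (2). Call the remaining set $B'$. Its rays have at most $\sqrt{2H}$ elements, and $s(h)\ll H^{1/3}$ for all $h\in B'$.

*The remaining rays.* The multiples of $d$ in $B'$ either lie in one ray or, by Pick's formula as before, number at most $4H/d+1$. So (3) holds with $B'$ in place of $B$.

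For $h\in B'$, the inner product in (5) is at most $s(h)$, and hence is $\ll\min(\log p,H^{1/3})$. Therefore
$$\sum_{h\in B'}s(h)\ll H+\sum_{p\in\mathcal P,\ p\le N}\frac{\min(\log p,H^{1/3})}p\Big(\frac Hp+\sqrt H\Big)\ll H+H^{5/6}\sum_{p\in\mathcal P,\ p\le N}\frac1p.$$
The last sum is at most $2\log f(N)\le2\log H$. This proves (2). ∎

### Proof of Corollary 4

Take $\mathcal A=\mathcal P=\mathbb P$. Then $f(q)\asymp\log q$ and $s(q)\asymp q/\varphi(q)$. Condition (A) holds with $\theta=1/2$, and (B) is Chebyshev's bound $\pi(N)\gg N/\log N$. By Vinogradov's theorem [V], the sequence $(p\alpha)_{p\in\mathbb P}$ is u.d. for every irrational $\alpha$. Theorem 3 therefore gives the formula for $\mathcal K_{\mathbb P}$. Since $q/\varphi(q)\ll\log\log q$, this set contains $\mathrm{BAD}$.

For strictness, let $\alpha=[0;c_1,c_2,\dots]$ with $c_k=\lceil\sqrt k\,\rceil$. Its partial quotients are unbounded, so $\alpha\notin\mathrm{BAD}$. Its convergent denominators $q_k$ grow at least exponentially. So for large $k$ and $q_k\le q<q_{k+1}$,
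$$q\|q\alpha\|\ge q_k\|q_k\alpha\|\ge\frac1{c_{k+1}+2}\gg\frac1{\sqrt{\log q}}.$$
Together with $q/\varphi(q)\ll\log\log q$, this shows that $\alpha\in\mathcal K_{\mathbb P}$. ∎
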